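# A short proof of the orbital stability of sums of mKdV solitons and breathers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semenov proved that a decoupled sum of solitons and breathers of the modified Korteweg–de Vries equation is orbitally stable in $H^2$ if at most one velocity is non-positive. We give a short, self-contained proof that needs no sign condition and yields translation parameters affine in time. The main point is that the iterated Darboux transformation is a pointwise rational involution whose denominators are bounded below.

## 1. Introduction

We consider real solutions of
$$u_t+(u_{xx}+u^3)_x=0. \tag{1}$$
For $c>0$ and $\kappa=\pm1$, the soliton
$$\kappa\sqrt{2c}\,\operatorname{sech}\big(\sqrt c\,(x-ct-x_0)\big)$$
has velocity $v=c$ and centre $x_0+vt$. For $\alpha,\beta>0$, the breather
$$2\sqrt2\,\partial_x\arctan\left(\frac\beta\alpha\,\frac{\sin\big(\alpha(x+(\alpha^2-3\beta^2)t+x_1)\big)}{\cosh\big(\beta(x+(3\alpha^2-\beta^2)t+x_2)\big)}\right)$$
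has velocity $v=\beta^2-3\alpha^2$ and centre $-x_2+vt$.

Fix the parameters $(c,\kappa)$ or $(\alpha,\beta)$ of $J$ such objects, with velocities $v_1<\dots<v_J$. Let $P(t;\xi)$ be their sum, where the vector $\xi$ lists all the translation parameters $x_0,x_1,x_2$. Let $\theta$ be the smallest of the numbers $\sqrt c$ and $\beta$.

**Theorem.** *There are $A_0,D_0,a_0>0$, independent of the translation parameters, with the following property. Let $D\ge D_0$ and $0\le a\le a_0$. Suppose that the centres $y_j$ of the objects in $P(0;\xi^0)$ satisfy $y_j>y_{j-1}+2D$. Let $u\in C(\mathbb R;H^2)$ solve (1), with $\|u(0)-P(0;\xi^0)\|_{H^2}\le a$. Then there is a constant vector $\eta$ such that*
$$|\eta|+\sup_{t\ge0}\|u(t)-P(t;\xi^0+t\eta)\|_{H^2}\le A_0\big(a+e^{-\theta D}\big).$$

This contains Semenov's main result [S1, Theorem 1.1], including its bound on the derivatives of the translation parameters. That result assumes in addition that $v_2>0$.

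### Previous results

Semenov's proof extends the method of Martel, Merle and Tsai [MMT]. It uses modulation, three almost monotone localized functionals, and an induction on the objects inside a bootstrap. It also imports the coercivity of fourth-order linearized operators, due to Alejo and Muñoz [AM1] for breathers and proved in [S2] for solitons.

The idea of transferring stability from the zero solution by a Bäcklund or Darboux transformation was used by Mizumachi and Pelinovsky [MP] and by Hoffman and Wayne [HW]. Three later works are closest to ours.

- Alejo and Muñoz [AM2] proved the $H^1$ stability of one breather, passing through complex solitons that blow up. They indicated an extension to several breathers. We borrow their use of permutability to obtain real solutions.
- Contreras and Pelinovsky [CP] proved the $L^2$ stability of NLS multisolitons for weighted data, using dressing and inverse scattering.
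- Koch and Tataru [KT] proved the strongest known result: uniform stability of the multisoliton manifolds of NLS and complex mKdV in $H^s$, $s>-1/2$, allowing multiple eigenvalues. Their 116-page paper rests on the regularity of soliton addition and removal maps and on trace formulas. Proposition 6 below is in substance a special case of their theorem.

### What is new

The contribution is the proof. We let the Darboux transformation act on a potential together with $N$ lines in $\mathbb C^2$. Adding and removing solitons then become the same pointwise map, and this map is Lipschitz by the product and quotient rules (Lemma 2). That one estimate removes the solitons, restores them, and splits a multisoliton into a sum, all uniformly in the positions.

There is no modulation, monotonicity formula, coercivity, implicit function theorem, trace formula or inverse scattering. Besides dropping $v_2>0$, the proof gives the uniformity expected in [S1, Remark 1.4] and the uniqueness of multi-breathers with velocities of any sign (Corollary 7).

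The algebra in Lemmas 1 and 4 is classical [ZS, TU], as is the construction in Lemma 5. We prove all three.

### Facts used without proof

We use only two standard facts.

1. Equation (1) is globally well-posed in $H^2$, with continuous dependence on the data. Data in $H^\infty=\bigcap_sH^s$ give *smooth solutions*, meaning solutions in $C^\infty(\mathbb R;H^s)$ for every $s$ [K, KPV].
2. Smooth solutions conserve the sum of the first three energies (see, for example, [AM1]):
$$\int\tfrac12(u^2+u_x^2+u_{xx}^2)-\tfrac14u^4-\tfrac52u^2u_x^2+\tfrac14u^6 .$$

For small $u$ this quantity is $\frac12\|u\|_{H^2}^2+O(\|u\|_{H^2}^4)$. By continuity in time, smooth solutions with small data satisfy
$$\sup_{t\in\mathbb R}\|u(t)\|_{H^2}\le2\|u(0)\|_{H^2}. \tag{2}$$

## 2. The Darboux involution

A *line* is a rank-one orthogonal projector $\Pi$ on $\mathbb C^2$, and $\Pi^\perp=I-\Pi$. If $M$ is a nonzero column vector or a rank-one matrix, the projector onto its range is
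$$\langle M\rangle=MM^*/|M|^2,\qquad |M|^2=\operatorname{tr}MM^*.$$
For $\operatorname{Re}\zeta>0$ put
$$b_\zeta(\lambda)=\frac{\lambda-\zeta}{\lambda+\bar\zeta},\qquad \Gamma_{\zeta,\Pi}(\lambda)=\Pi^\perp+b_\zeta(\lambda)\Pi=I-\frac{2\operatorname{Re}\zeta}{\lambda+\bar\zeta}\,\Pi .$$
For $\operatorname{Re}\lambda>0$, the singular values of this matrix are $1$ and $|b_\zeta(\lambda)|<1$, **whatever the line $\Pi$ is**. This is the source of the uniformity below.

Let $z=(z_1,\dots,z_N)$ consist of distinct points with $\operatorname{Re}z_k>0$, and set $B=\prod_kb_{z_k}$. A *configuration* $\mathcal C=(q;\Pi_1,\dots,\Pi_N)$ consists of a complex number $q$, called the potential, and $N$ lines. The *$k$-th step* is the map
$$q\mapsto q+2(\operatorname{Re}z_k)(\Pi_k)_{12},\qquad \Pi_k\mapsto\Pi_k^\perp,\qquad \Pi_j\mapsto\langle\Gamma_{z_k,\Pi_k}(z_j)\Pi_j\rangle\quad(j\ne k).$$
Let $T_z$ be the composition of the $N$ steps. Let $G(\lambda)$ be the product of the $N$ matrices $\Gamma(\lambda)$ used along the way, with later factors on the left.

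Call $z$ *symmetric* if $z_{k^*}=\bar z_k$ for an involution $k\mapsto k^*$ of the indices. Another tuple, of numbers or of lines, is then called symmetric if it obeys the same relation. A configuration is *real* if $q$ is real and its lines are symmetric.

**Lemma 1.** *The map $T_z$ does not depend on the order of the steps, and $T_z\circ T_z=\mathrm{id}$. If $z$ is symmetric, $T_z$ preserves real configurations. The $k$-th line of $T_z\mathcal C$ is $\langle G(z_k)\rangle$, and*
$$|G(z_k)|\ge\prod_{j\ne k}|b_{z_j}(z_k)|>0. \tag{3}$$

*Proof.* At $\lambda=z_k$, the factor from step $k$ is the projector orthogonal to the current $k$-th line, and the other factors are invertible. This gives (3), the formula for the new $k$-th line, and $\ker G(z_k)=\operatorname{ran}\Pi_k$. The new potential is $q-\lim_{\lambda\to\infty}\lambda G_{12}(\lambda)$. So it suffices, for the first claim, to show that $G$ does not depend on the order.

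Factor by factor, we have
$$\det G=B,\qquad G(\infty)=I,\qquad G(\lambda)^{-1}=G(-\bar\lambda)^*.$$
Let $\hat G$ come from another order, and put $F=\hat GG^{-1}=\hat G\operatorname{adj}(G)/B$. The range of $\operatorname{adj}G(z_k)$ lies in $\ker G(z_k)=\ker\hat G(z_k)$. Hence $F$ has no pole in $\operatorname{Re}\lambda\ge0$. Since $\det F=1$, we have $F(\lambda)=\operatorname{adj}F(-\bar\lambda)^*$, so $F$ has no pole at all. Liouville's theorem gives $F=I$.

Each step is an involution, because $(\Pi^\perp)_{12}=-\Pi_{12}$ and $\Gamma_{\zeta,\Pi^\perp}\Gamma_{\zeta,\Pi}=b_\zeta I$. Reversing the order therefore gives $T_z^{-1}=T_z$. Finally, complex conjugation combined with the relabelling $k\mapsto k^*$ only permutes the steps, so it commutes with $T_z$. ∎

We now apply $T_z$ pointwise to functions of $x$. Let $\Omega$ be an interval of length at least $1$, and let $s\ge1$ be an integer. By the Leibniz rule and Sobolev embedding,
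$$X^s=\{f\in L^\infty(\Omega):f'\in H^{s-1}(\Omega)\}$$
is a Banach algebra containing $H^s(\Omega)$ as an ideal, with constants independent of $\Omega$. So the $2\times2$ matrices with diagonal entries in $X^s$ and off-diagonal entries in $H^s$ form a Banach algebra $\mathcal A^s(\Omega)$.

We measure configurations in $H^s\times(\mathcal A^s)^N$. Unless stated otherwise, $s=2$ and $\Omega=\mathbb R$.

**Lemma 2.** *Let $z,z'$ range over a compact set of tuples as above, and let $\|\mathcal C\|,\|\mathcal C'\|\le R$. Then, with $C$ depending only on that set, $R$ and $s$,*
$$\|T_z\mathcal C\|\le C,\qquad \|T_z\mathcal C-T_{z'}\mathcal C'\|\le C\big(|z-z'|+\|\mathcal C-\mathcal C'\|\big).$$
*Moreover, $T_z$ preserves smooth dependence on a parameter.*

*Proof.* If $f\in X^s$ and $|f|\ge c>0$, the quotient rule bounds $1/f$ in $X^s$. Also $1/f-1/g=(g-f)/(fg)$. Hence
$$M\mapsto MM^*/|M|^2\ \text{ is smooth, bounded and Lipschitz on }\{\|M\|_{\mathcal A^s}<R,\ \inf_x|M|>c\}. \tag{4}$$
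Each step consists of sums, products and this map. In each use of it, $|\Gamma_{z_k,\Pi_k}(z_j)\Pi_j|\ge|b_{z_k}(z_j)|>0$. ∎

## 3. Multisolitons

For $\operatorname{Re}\zeta>0$ and $\gamma\in\mathbb C\setminus\{0\}$, write $\gamma e^{\zeta x}=e^{\rho+i\phi}$ and define the *free line*
$$L(\zeta,\gamma)=\big\langle(\gamma e^{\zeta x},1)\big\rangle=\frac1{2\cosh\rho}\begin{pmatrix}e^\rho&e^{i\phi}\\e^{-i\phi}&e^{-\rho}\end{pmatrix}.$$
Its *centre* $y$ is defined by $\rho=(x-y)\operatorname{Re}\zeta$. The explicit entries show that $L$ is bounded in each $\mathcal A^s$, uniformly in $\gamma$, and that
$$\|L-\langle e_1\rangle\|_{\mathcal A^2(y+D,\infty)}+\|L-\langle e_2\rangle\|_{\mathcal A^2(-\infty,y-D)}\le Ce^{-D\operatorname{Re}\zeta}, \tag{5}$$
$$\big\|\langle(\epsilon e^{\zeta'(x-y)},1)\rangle-\langle(\epsilon e^{\zeta(x-y)},1)\rangle\big\|_{\mathcal A^2}\le C|\zeta'-\zeta|\qquad(|\epsilon|=1,\ y\in\mathbb R). \tag{6}$$
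The constants are uniform for $\zeta,\zeta'$ in compact subsets of the right half-plane.

For $\gamma=(\gamma_1,\dots,\gamma_N)$ with nonzero entries, put
$$\mathcal F(\gamma)=\big(0;L(z_1,\gamma_1),\dots,L(z_N,\gamma_N)\big).$$
The *multisoliton* $S(z,\gamma)$ is the potential of $T_z\mathcal F(\gamma)$. By Lemma 2 it is bounded in each $H^s$, uniformly in $\gamma$. Products, powers and exponentials of tuples will be taken componentwise.

**One soliton.** Take $z=\sqrt c$ and $\gamma=\kappa e^{-\sqrt c\,x_0}$. Then $S=2zL_{12}$, so $\sqrt2\,S(z,\gamma e^{-z^3t})$ is the soliton of Section 1.

**One breather.** Take $z=(\zeta,\bar\zeta)$ with $\zeta=\beta+i\alpha$, and a symmetric $\gamma$. Put
$$r=\gamma_1e^{\zeta x}=e^{\rho+i\phi},\qquad n=1+|r|^2,\qquad g=\frac{2\beta\operatorname{Im}r}{\alpha n}=\frac\beta\alpha\frac{\sin\phi}{\cosh\rho}.$$
After the first step, the second line is spanned by
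$$\bar\zeta n\,(\bar r,1)-\beta(1+\bar r^2)(r,1)=-i\alpha n\,(g+\bar r,\,1-g\bar r).$$
The vector $(g+\bar r,1-g\bar r)$ has squared length $(1+g^2)n$. Therefore
$$S=2\beta\left(\frac rn+\frac{(g+\bar r)(1-gr)}{(1+g^2)n}\right)=\frac{2\beta}{1+g^2}\left(\frac{\cos\phi}{\cosh\rho}-g\tanh\rho\right)=2\partial_x\arctan g .$$
Since $-\zeta^3=\beta(3\alpha^2-\beta^2)+i\alpha(\alpha^2-3\beta^2)$, the choice $\gamma_1=e^{\beta x_2+i\alpha x_1}$ makes $\sqrt2\,S(z,\gamma e^{-z^3t})$ the breather of Section 1.

**The sum.** Each of our $J$ objects thus has a block $(z^{(j)},\gamma^{(j)})$ of length one or two. Concatenating the blocks gives symmetric tuples $z$ and $\gamma(\xi)$. The $z_k$ are distinct because the velocities are, and $\theta=\min_k\operatorname{Re}z_k$. Define
$$d_k=\prod_{i\text{ in a later block than }k}b_{z_i}(z_k)\ \Big/\prod_{i\text{ in an earlier block than }k}b_{z_i}(z_k),$$
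$$p(t;\xi)=\sqrt2\,S\big(z,\,d\,\gamma(\xi)e^{-z^3t}\big).$$
The tuple $d$ is symmetric and depends only on $z$.

**Lemma 3.** *If $D\ge1$ and the centres of the objects in $P(t;\xi)$ satisfy $y_j\ge y_{j-1}+2D$, then*
$$\|p(t;\xi)-P(t;\xi)\|_{H^2}\le Ce^{-\theta D},$$
*where $C$ depends only on $z$.*

*Proof.* Cut $\mathbb R$ at the midpoints between consecutive centres, and let $\Omega_j$ be the piece containing $y_j$. On $\Omega_j$, replace the free lines of the blocks before $j$ by $\langle e_1\rangle$, and those of the blocks after $j$ by $\langle e_2\rangle$. The factors $d_k$ move the centres by fixed amounts. So by (5) and Lemma 2, the replacement changes $p$ by $O(e^{-\theta D})$ in $H^2(\Omega_j)$.

By Lemma 1 we may perform the steps with constant lines first. Their matrices are $\operatorname{diag}(b_{z_i},1)$ for the earlier blocks and $\operatorname{diag}(1,b_{z_i})$ for the later ones. They leave the potential equal to zero. For $k$ in block $j$, together they divide the parameter of the $k$-th free line by $d_k$. The remaining steps therefore produce exactly the $j$-th object.

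The same replacement, applied to a single block $i\ne j$, shows that the $i$-th object is $O(e^{-\theta D})$ in $H^2(\Omega_j)$. Summing over $j$ finishes the proof. ∎

## 4. The Lax pair

For real $u$, the substitution $q=u/\sqrt2$ turns (1) into
$$q_t+q_{xxx}+6|q|^2q_x=0. \tag{7}$$
We allow complex $q$ here, because individual steps need not preserve reality. Following [AKNS], put
$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad U_q=\tfrac12\lambda\sigma+Q,$$
$$V_q=-\tfrac12\lambda^3\sigma-\lambda^2Q+\lambda\sigma(Q^2-Q_x)+[Q_x,Q]+2Q^3-Q_{xx}.$$
Expanding with $\sigma Q=-Q\sigma$ and $Q^2=-|q|^2I$ gives, for any smooth $q$,
$$\partial_tU_q-\partial_xV_q+[U_q,V_q]=Q_t+Q_{xxx}+6|q|^2Q_x. \tag{8}$$
So if $q$ solves (7), the *Lax system*
$$\psi_x=U_q(\lambda)\psi,\qquad\psi_t=V_q(\lambda)\psi$$
is compatible and has a two-dimensional space of solutions for each $\lambda$.

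A *Lax configuration* for $z$ is a configuration depending on $(t,x)$ such that:

- it is smooth in $t$ with values in $H^s\times(\mathcal A^s)^N$, for every $s$;
- its potential solves (7);
- each $\Pi_k$ is spanned by a solution of the Lax system at $\lambda=z_k$.

For example, $\mathcal F(\gamma e^{-z^3t})$ is a Lax configuration.

**Lemma 4.** *The map $T_z$ preserves Lax configurations. For $\operatorname{Re}\lambda>0$, $G(\lambda)$ maps solutions of the old Lax system to solutions of the new one.*

*Proof.* It suffices to treat one step. Write $\zeta=z_k$, $\Pi=\Pi_k$ and $\Gamma=\Gamma_{\zeta,\Pi}$, and let $\tilde q$ be the new potential. Regularity follows from (4).

Let $(\partial,A)$ stand for $(\partial_x,U_q)$ or $(\partial_t,V_q)$. Since $A(\zeta)^*=-A(-\bar\zeta)$, differentiating $\Pi=\psi\psi^*/|\psi|^2$ gives
$$\partial\Pi=\Pi^\perp A(\zeta)\Pi-\Pi A(-\bar\zeta)\Pi^\perp.$$
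Multiplication by $\Gamma$ transforms $\partial\psi=A\psi$ into the equation with matrix $\tilde A=(\partial\Gamma+\Gamma A)\Gamma^{-1}$. Using $\partial\Gamma=(b_\zeta-1)\partial\Pi$ and computing the four blocks relative to $\Pi$, we get
$$\tilde A=A+2\operatorname{Re}\zeta\left(\Pi^\perp\frac{A(\lambda)-A(\zeta)}{\lambda-\zeta}\Pi-\Pi\frac{A(\lambda)-A(-\bar\zeta)}{\lambda+\bar\zeta}\Pi^\perp\right). \tag{9}$$
This is a polynomial in $\lambda$. In particular, $\tilde U=U_q+(\operatorname{Re}\zeta)[\sigma,\Pi]=U_{\tilde q}$.

We claim that the polynomial $W=\tilde V-V_{\tilde q}$ vanishes. As $x\to-\infty$, the difference quotients in (9) tend to multiples of $\sigma$. Also $\Pi^\perp\sigma\Pi$ and $\Pi\sigma\Pi^\perp$ tend to zero, because $\Pi_{12}\to0$. Since $q,\tilde q\in H^\infty$, the coefficients of $W$ tend to zero.

The pair $(\tilde U,\tilde V)$ is compatible, being a gauge transform of a compatible pair. Subtracting its compatibility equation from (8) for $\tilde q$ shows that
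$$W_x-[U_{\tilde q},W]\quad\text{is off-diagonal and independent of }\lambda.$$
Suppose that $W\ne0$ at some time, with leading term $W_m\lambda^m$. The coefficient of $\lambda^{m+1}$ shows that $W_m$ is diagonal. The diagonal part of the coefficient of $\lambda^m$ then gives $\partial_xW_m=0$. Hence $W_m=0$, a contradiction.

Thus $\tilde V=V_{\tilde q}$, and $\tilde q$ solves (7) by (8). The identity $\partial\Gamma+\Gamma A=\tilde A\Gamma$ extends to $\lambda=\zeta$ by continuity, so $\Gamma(\lambda)$ maps solutions to solutions whenever $\operatorname{Re}\lambda>0$. Each new line is therefore spanned by a solution. For the $k$-th line, apply $\Gamma(\zeta)=\Pi^\perp$ to a solution independent of the one spanning $\Pi$. ∎

**Lemma 5.** *For $q\in H^s$ and $\operatorname{Re}\lambda>0$, there is a unique bounded matrix function $M=M_q(\lambda)$ of $x$ such that $Me^{\lambda x\sigma/2}$ solves $\psi_x=U_q\psi$ and*
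$$Me_1\to e_1\ \ (x\to-\infty),\qquad Me_2\to e_2\ \ (x\to+\infty).$$
*It has the following properties.*

*(a) As an element of $\mathcal A^s$, $M$ is smooth in $q$ and holomorphic in $\lambda$. It is bounded and Lipschitz in $(q,\lambda)$ for $q$ in bounded sets and $\lambda$ in compact sets. Also $M_0=I$.*

*(b) If $q$ is a smooth solution of (7), then $M_{q(t)}(\lambda)e^{(\lambda x-\lambda^3t)\sigma/2}$ solves the Lax system.*

*Proof.* The first column $m$ must satisfy $m_1'=qm_2$ and $m_2'=-\lambda m_2-\bar qm_1$. Let
$$K_\lambda f(x)=\int_0^\infty e^{-\lambda y}f(x-y)\,dy,\qquad Ef(x)=\int_{-\infty}^xq\,K_\lambda(\bar qf).$$
For bounded $m$, the system is equivalent to
$$m_2=-K_\lambda(\bar qm_1),\qquad(1+E)m_1=m_1(-\infty). \tag{10}$$
Put $w=|q|\,K_{\operatorname{Re}\lambda}|q|$. Then
$$\|w\|_{L^1}\le\frac{\|q\|_{L^2}^2}{\operatorname{Re}\lambda},\qquad |Ef(x)|\le\int_{-\infty}^xw(y)\sup_{y'\le y}|f(y')|\,dy.$$
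Iterating gives $\|E^n\|_{L^\infty\to L^\infty}\le\|w\|_{L^1}^n/n!$. So $1+E$ has an inverse of norm at most $e^{\|w\|_{L^1}}$, which proves existence and uniqueness.

The operator $E$ is real-quadratic in $q$ and holomorphic in $\lambda$. This gives (a) for $m_1$ in $L^\infty$. Since $K_\lambda=(\partial_x+\lambda)^{-1}$ gains one derivative, alternating between $m_2=-K_\lambda(\bar qm_1)$ and $m_1'=qm_2$ gives (a) for $m$ in $X^s\times H^s$.

For (b), put $h=m_t-\frac12\lambda^3m-V_qm$. By (8), $h$ solves the same system in $x$ as $m$. By (a) and the normalization of $m$, it is bounded and tends to $0$ at $-\infty$. So $h=0$ by (10).

The second column is treated in the same way, starting from $+\infty$. ∎

Since $U_q$ and $V_q$ are traceless, $\Delta_q(\lambda)=\det M_q(\lambda)$ is independent of $x$ and is conserved by smooth solutions.

For $S=S(z,\gamma)$, let $G$ be the matrix associated with $\mathcal F(\gamma)$. The free lines tend to $\langle e_2\rangle$ at $-\infty$ and to $\langle e_1\rangle$ at $+\infty$. So $G$ tends to $\operatorname{diag}(1,B)$ and $\operatorname{diag}(B,1)$ respectively. Lemma 4 and the uniqueness in Lemma 5 give $M_S=G$. By Lemma 1,
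$$\Delta_S=B,\qquad T_z\mathcal F(\gamma)=\big(S;\langle M_S(z_1)\rangle,\dots,\langle M_S(z_N)\rangle\big),\qquad|M_S(z_k)|\ge c>0, \tag{11}$$
where $c$ depends only on $z$.

## 5. Stability

**Proposition 6.** *Let $z$ be symmetric. There are $\delta_0,C>0$, depending only on $z$, with the following property. Let $\gamma$ be symmetric, and let $q\in C(\mathbb R;H^2)$ be a real solution of (7) with*
$$\delta:=\|q(0)-S(z,\gamma)\|_{H^2}<\delta_0.$$
*Then there is a symmetric $\omega\in\mathbb C^N$ such that*
$$|\omega-z^3|+\sup_{t\in\mathbb R}\|q(t)-S(z,\gamma e^{-\omega t})\|_{H^2}\le C\delta.$$
*If $\Delta_{q(0)}=B$, one can take $\omega=z^3$.*

*Proof.* Assume first that $q$ is smooth. All $O(\delta)$ bounds on functions are in $H^2$ or $\mathcal A^2$, and are uniform in $t$ and $\gamma$.

*Step 1: locate the eigenvalues.* Fix disjoint closed discs of equal radius about the $z_k$, inside the right half-plane. On the $k$-th disc, $|B(\lambda)|\ge c|\lambda-z_k|$, while $|\Delta_q-B|\le C\delta$ by Lemma 5(a) and (11). By Rouché's theorem, $\Delta_q$ has exactly one zero $\tilde z_k$ there, and $|\tilde z_k-z_k|\le C\delta$. Since $q$ is real, $M_q(\bar\lambda)=\overline{M_q(\lambda)}$, so $\tilde z$ is symmetric.

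The matrix $M_{q(t)}(\tilde z_k)$ has rank one at every point. For each $t$, its normalization at $\pm\infty$ keeps it away from zero. By (4) and Lemma 5,
$$\mathcal C(t)=\big(q(t);\langle M_{q(t)}(\tilde z_1)\rangle,\dots,\langle M_{q(t)}(\tilde z_N)\rangle\big)$$
is a real Lax configuration for $\tilde z$. By (4), Lemma 5(a) and (11),
$$\mathcal C(0)=T_z\mathcal F(\gamma)+O(\delta).$$

*Step 2: remove the solitons.* Put $(f;\Lambda_1,\dots,\Lambda_N)=T_{\tilde z}\mathcal C$. This is a real Lax configuration, by Lemmas 1 and 4. By Lemmas 1 and 2, its value at $t=0$ is
$$T_zT_z\mathcal F(\gamma)+O(\delta)=\mathcal F(\gamma)+O(\delta).$$
In particular $f(0)=O(\delta)$, and (2) gives $f(t)=O(\delta)$ for all $t$.

*Step 3: follow the lines.* Fix $k$. Let $y$ be the centre of $L(z_k,\gamma_k)$, so that $\epsilon=\gamma_ke^{z_ky}$ has modulus one. Put
$$r(t,x)=\epsilon\,e^{\tilde z_k(x-y)-\tilde z_k^3t}.$$
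By Lemma 5(a), $M_{f(t)}(\tilde z_k)=I+O(\delta)$. Hence Lemma 5(b) provides a fundamental matrix of the Lax system for $f$, and
$$\Lambda_k(t)=\big\langle M_{f(t)}(\tilde z_k)\,(c_1r,\,c_2)\big\rangle$$
for some constants $(c_1,c_2)\ne0$.

At $(t,x)=(0,y)$, Step 2 gives $\Lambda_k=\langle(\epsilon,1)\rangle+O(\delta)$. We may therefore normalize $c_2=1$, and then $c_1=1+O(\delta)$. So $M_{f(t)}(\tilde z_k)\operatorname{diag}(c_1,1)=I+O(\delta)$. Applying (4) to the product of this matrix with $\langle(r,1)\rangle$ gives
$$\Lambda_k(t)=\langle(r,1)\rangle+O(\delta).$$

Let $\nu=\operatorname{Re}(\tilde z_k^3)/\operatorname{Re}\tilde z_k$. Then
$$r=\epsilon(t)\,e^{\tilde z_k(x-y-\nu t)},\qquad\epsilon(t)=\epsilon\,e^{(\nu\tilde z_k-\tilde z_k^3)t},\qquad|\epsilon(t)|=1.$$
By (6), at a cost $O(\delta)$ we may replace $r$ by
$$\epsilon(t)\,e^{z_k(x-y-\nu t)}=\gamma_ke^{-\omega_kt}e^{z_kx},\qquad\text{where }\ \omega_k=\tilde z_k^3+\nu(z_k-\tilde z_k).$$
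The tuple $\omega$ is symmetric, and $|\omega-z^3|\le C|\tilde z-z|\le C\delta$.

*Step 4: restore the solitons.* Steps 2 and 3 show that $T_{\tilde z}\mathcal C(t)=\mathcal F(\gamma e^{-\omega t})+O(\delta)$. Apply $T_{\tilde z}$ and use Lemmas 1 and 2 again:
$$\mathcal C(t)=T_z\mathcal F(\gamma e^{-\omega t})+O(\delta).$$
The first component is the required estimate.

For general $q$, approximate $q(0)$ in $H^2$ by real $H^\infty$ data. Along a subsequence the corresponding $\tilde z$ converge, and hence so do the $\omega$. The estimate passes to the limit at each fixed $t$, by continuous dependence. The limiting $\tilde z_k$ is a zero of $\Delta_{q(0)}$ in the $k$-th disc. So if $\Delta_{q(0)}=B$, then $\tilde z=z$ and $\omega=z^3$. ∎

**Proof of the Theorem.** Put $\varepsilon=a+e^{-\theta D}$. Lemma 3 gives $\|u(0)-p(0;\xi^0)\|_{H^2}\le C\varepsilon$. For $a_0$ small and $D_0$ large, Proposition 6 applies to $q=u/\sqrt2$ and $\gamma=d\,\gamma(\xi^0)$. It yields a symmetric tuple $\omega$.

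Define the real vector $\eta$ block by block:
$$-\sqrt c\,\eta_0=z_k^3-\omega_k\quad\text{if }z_k=\sqrt c,\qquad\quad\beta\eta_2+i\alpha\eta_1=z_k^3-\omega_k\quad\text{if }z_k=\beta+i\alpha.$$
Then $\gamma(\xi^0)e^{-\omega t}=\gamma(\xi^0+t\eta)e^{-z^3t}$, so the conclusion of Proposition 6 reads
$$|\eta|+\sup_{t\in\mathbb R}\|u(t)-p(t;\xi^0+t\eta)\|_{H^2}\le C\|u(0)-p(0;\xi^0)\|_{H^2}. \tag{12}$$
The right-hand side is at most $C\varepsilon$.

The centres of the objects in $P(t;\xi^0+t\eta)$ move with constant velocities $v_j+O(\varepsilon)$. For small $\varepsilon$ these are still increasing in $j$, so the gaps exceed $2D$ for all $t\ge0$. Lemma 3 then gives
$$\|p(t;\xi^0+t\eta)-P(t;\xi^0+t\eta)\|_{H^2}\le Ce^{-\theta D}\qquad(t\ge0).$$
Together with (12), this proves the Theorem. All constants depend only on $z$. ∎

## 6. Multi-breathers

A *multi-breather* is a solution $u\in C(\mathbb R;H^2)$ of (1) such that $\|u(t)-P(t;\xi^0)\|_{H^2}\to0$ as $t\to+\infty$. Existence was proved in [S2]. Uniqueness without a prescribed convergence rate was proved for $v_1>0$ in [S2] and for $v_2>0$ in [CS]. Forward stability for $v_2>0$, with constants depending on $\xi^0$, is [S1, Theorem 1.3].

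**Corollary 7.** *For any distinct velocities, $p(\cdot\,;\xi^0)$ is the unique multi-breather associated with $P(\cdot\,;\xi^0)$. Estimate (12) holds whenever its right-hand side is small, with $C$ and the smallness threshold independent of $\xi^0$.*

*Proof.* The derivation of (12) from Proposition 6 did not use the separation of the centres. The function $p$ solves (1) by Lemmas 1 and 4, and it is a multi-breather by Lemma 3.

Let $u=\sqrt2\,q$ be another one. By approximation, $\Delta_{q(t)}$ is independent of $t$. By Lemma 5(a) and (11), it tends to $B$ as $t\to+\infty$, so it equals $B$. Apply Proposition 6 from a large initial time $\tau$, with $\omega=z^3$:
$$\sup_t\|u(t)-p(t;\xi^0)\|_{H^2}\le C\|u(\tau)-p(\tau;\xi^0)\|_{H^2}.$$
The right-hand side tends to $0$ as $\tau\to\infty$. ∎
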